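\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\qfrak}{\mathfrak{q}}
\newcommand{\Pfrak}{\mathfrak{P}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\rhobar}{\bar{\rho}}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
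\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\begin{document}
\title{Tate--Shafarevich groups of modular Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite abelian group of odd order embeds in the Tate--Shafarevich group of $J_0(N)$ over $\Q$ for infinitely many levels $N$. In particular, every odd prime occurs as the order of an element of such a group.
\end{abstract}

\maketitle

\section{Tate--Shafarevich groups and visibility}

The Tate--Shafarevich group $\Sha(A)$ of an abelian variety $A$ over $\Q$ consists of the classes in $H^1(\Q,A)$ that are trivial at every place. It is an old problem to decide which primes occur in $\Sha(A)$ as $A$ runs over a natural family. For elliptic curves the $p$-torsion is known to be unbounded for a few small primes $p$ \cite{Cassels, Fisher, Matsuno}, but it is open whether infinitely many primes occur at all; see \cite{FF}, where the analogue over function fields is solved.

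Let $J_0(N)$ be the Jacobian of the modular curve $X_0(N)$. If $A\subseteq J_0(N)$ is an abelian subvariety, for instance an optimal elliptic curve of conductor $N$, then Cremona and Mazur \cite{CM} call a class in $\Sha(A)$ \emph{visible} if its image in $\Sha(J_0(N))$ is zero. Thus $\Sha(J_0(N))$ holds the classes that the rational points of the other factors do not explain, and for this family the problem reads as follows.

\begin{question}\label{Question} Given a prime $p$, is there a level $N$ with $\Sha(J_0(N))[p]\ne 0$?
\end{question}

Numerical examples of invisible classes \cite{CM, AS, JS} give a positive answer for some small primes, and we are not aware of an earlier result covering infinitely many $p$. Shnidman and Weiss \cite{SW} found, for every $p$, a geometrically simple abelian variety over $\Q$ with $p$-torsion in $\Sha$, and Flynn and Shnidman \cite{FS} made this $p$-torsion arbitrarily large using superelliptic Jacobians. The varieties of \cite{SW} are isogenous to factors of modular Jacobians. This does not answer Question \ref{Question}, because the $p$-part of $\Sha$ can disappear under an isogeny of degree divisible by $p$.

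We answer the question for all odd primes, in the following stronger form.

\begin{theorem}\label{ThmMain} Let $G$ be a finite abelian group of odd order. There are infinitely many $N$ such that $\Sha(J_0(N))$ has a subgroup isomorphic to $G$.
\end{theorem}

For cyclic groups of prime power order, two auxiliary primes in the level are enough.

\begin{theorem}\label{ThmCyclic} Let $p$ be an odd prime and let $k\ge 1$. Put $N_0=234446$ if $p\notin\{2617,117223\}$ and $N_0=4092701$ otherwise. There are sets of primes $\Pcal_1,\Pcal_2$ of positive density such that $\Sha(J_0(N_0q_1^2q_2^2))$ has an element of order $p^k$ for all distinct $q_1\in\Pcal_1$ and $q_2\in \Pcal_2$.
\end{theorem}

Classes persist under pull-back along a covering of modular curves whose degree is prime to their order. This gives a lower bound for the number of levels.

\begin{corollary}\label{CoroCount} Let $G$ be a finite abelian group of odd order $n$, and put $\delta=\prod_{p|n}(p-2)/(p-1)$. For large $x$, the number of $N\le x$ such that $G$ embeds in $\Sha(J_0(N))$ is $\gg_G x/(\log x)^{1-\delta}$.
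\end{corollary}

The proof starts from an elliptic curve $E$ of rank $4$ whose modular degree is prime to $p$. Putting $q^2$ in the level multiplies the $p$-part of the congruence number of $E$ by that of $(q-1)(q+1-a_q(E))(q+1+a_q(E))$, cf. \cite{Wiles, DDT}. Two Taylor--Wiles primes $q_1,q_2$ therefore create congruences of any desired depth. The main point is to choose them so that the congruent forms bring no new rational points, which we do by a descent on first order deformations of $E[p]$. The congruences then produce two copies of the $p^k$-Selmer group of $E$, and global duality obstructs at most one of them.

No finiteness of Tate--Shafarevich groups is assumed. The method does not reach $p=2$, where it would need a curve of positive rank and odd modular degree, contrary to a conjecture of Watkins \cite{Watkins}. It also leaves the problem for elliptic curves open.

\section{Preliminaries}

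We write $G_\Q$ for the absolute Galois group of $\Q$, $I_v\subseteq G_v$ for inertia and decomposition groups, and $G_S$ for the Galois group of the maximal extension unramified outside $S$. The Pontryagin dual of $Y$ is $Y^\vee$. For local and global duality we refer to Chapter I of \cite{Milne}. The prime $p$ is always odd, so the real place contributes nothing to the cohomology below.

\subsection{Admissible pairs} For an optimal elliptic curve $E$ over $\Q$, let $N_E$, $\Delta_E$ and $m_E$ be its conductor, minimal discriminant and modular degree. We say that $(E,p)$ is \emph{admissible} if $E$ is semistable and
\begin{itemize}
\item[(A1)] $p\nmid 2N_Em_E$;
\item[(A2)] the representation $\rhobar:G_\Q\to GL(E[p])$ is surjective, and $p\nmid v_\ell(\Delta_E)$ for every prime $\ell|N_E$;
\item[(A3)] $E$ has rank at least $4$ and root number $+1$.
\end{itemize}

\begin{lemma}\label{LemmaExist} For each odd prime $p$ there is an admissible pair $(E,p)$ with $N_E$ equal to the number $N_0$ of Theorem \ref{ThmCyclic}.
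\end{lemma}
\begin{proof} We take the following two semistable curves and their invariants from \cite{LMFDB}. This is our only use of machine computation.
$$
\begin{array}{c|c|c|c}
\text{equation} & N_E & \Delta_E & m_E\\ \hline
y^2+xy=x^3-x^2-79x+289 & 2\cdot 117223 & 2^2\cdot 117223 & 2^7\cdot 2617\\
y^2+xy+y=x^3+x^2-542x+4632 & 4092701 & -4092701 & 2^6\cdot 3\cdot 9419
\end{array}
$$
Condition (A1) can be read from the table. Both curves have rank $4$ and exactly one prime of split multiplicative reduction, so (A3) holds. Each is alone in its isogeny class, hence it is optimal and $\rhobar$ is irreducible. Since $p\nmid v_\ell(\Delta_E)$, inertia at a bad prime $\ell$ gives an element of order $p$ in the image of $\rhobar$. By Proposition 15 of \cite{Serre} the image contains $SL(E[p])$, and $\det\rhobar$ is surjective.
\end{proof}

Unless stated otherwise, $(E,p)$ is a fixed admissible pair. Let $S$ consist of $p$, $\infty$ and the primes dividing $N_E$. Put $V=E[p]$, let $e:V\times V\to\mu_p$ be the Weil pairing, written additively, and let $\Sel\subseteq H^1(G_S,V)$ be the $p$-Selmer group of $E$. Let $\Ad$ be the module of trace zero endomorphisms of $V$ and let $\Ad^*=\Hom(\Ad,\mu_p)$.

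\begin{lemma}[A non-degenerate pencil]\label{LemmaPencil} There are alternating forms $\beta_1,\beta_2:\Sel\times\Sel\to\F_p$ such that $t_1\beta_1+t_2\beta_2$ is non-degenerate for every non-zero $(t_1,t_2)\in\F_p^2$.
\end{lemma}
\begin{proof} The $p^\infty$-Selmer group of $E$ has even corank, by (A3) and the $p$-parity theorem \cite{DD}. As $E(\Q)[p]=0$ and the Cassels--Tate pairing is alternating, $\dim\Sel=2d$ for an integer $d$, and $d\ge 2$ by (A3). Identify $\Sel$ with $\F_{p^d}^2$ as an $\F_p$-vector space, choose $\theta_1,\theta_2\in\F_{p^d}$ linearly independent over $\F_p$, and put $\beta_j(a,b)=\mathrm{Tr}_{\F_{p^d}/\F_p}(\theta_j\det(a,b))$.
\end{proof}

\subsection{Local conditions} A finite $G_p$-module of $p$-power order is \emph{flat} if it is the generic fibre of a finite flat group scheme over $\Z_p$. Let $X$ be a finite $\F_p[G_v]$-module, flat if $v=p$. We call a class in $H^1(\Q_v,X)$ \emph{finite} if it is unramified, when $v\ne p$, and if the corresponding extension of $\F_p$ by $X$ is flat, when $v=p$.

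\begin{lemma}\label{LemmaLocal} The following holds.
\begin{itemize}
\item[(a)] A homomorphism $X\to X'$ sends finite classes to finite classes. If it is injective and $v=p$, then a class with finite image is finite.
\item[(b)] If $A$ is an abelian variety over $\Q_p$ with good reduction, then the finite classes in $H^1(\Q_p,A[p])$ are the Kummer classes.
\item[(c)] For $\ell\ne p$ the Kummer classes in $H^1(\Q_\ell,E[p^k])$ are unramified. At every prime $v$ the finite classes in $H^1(\Q_v,V)$ are the Kummer classes, so any two of them have trivial cup product.
\end{itemize}
\end{lemma}
\begin{proof} Item (a) holds because submodules, quotients and direct sums of flat modules are flat. Since $p$ is odd, passage to the generic fibre is fully faithful on finite flat group schemes over $\Z_p$ \cite{Raynaud}. Hence, if $\mathcal{A}$ is the abelian scheme extending $A$, the finite classes form the group $H^1_{\mathrm{fppf}}(\Z_p,\mathcal{A}[p])$. Now (b) follows from $H^1_{\mathrm{fppf}}(\Z_p,\mathcal{A})=0$, which is Lang's theorem. For $\ell\ne p$, condition (A2) implies that $E(\Q_\ell^{\mathrm{ur}})$ is $p$-divisible, so the Kummer classes are unramified. For $k=1$ both the Kummer subgroup and the unramified subgroup have order $\#E(\Q_\ell)[p]$. This and (b) give (c).
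\end{proof}

\subsection{Hecke algebras}\label{SecHecke} Let $Q$ be a finite set of primes $q\notin S$ with
\begin{equation}\label{EqnTW}
q\equiv 1\bmod p,\qquad a_q(E)\equiv 0\bmod p.
\end{equation}
Then $\rhobar(\mathrm{Frob}_q)$ has the distinct eigenvalues $\pm\sqrt{-1}$, and $H^1(\Q_q,V)=0$. Put $N=N_E\prod_{q\in Q}q^2$ and $J=J_0(N)$, and let $\T\subseteq\mathrm{End}(J)$ be the ring generated by all the Hecke operators. Deleting from the newform of $E$ the Fourier coefficients whose index is divisible by a prime of $Q$, we obtain an eigenform for $\T$. Let $\Pfrak\subseteq \T$ be its annihilator, let $\mfrak=(p,\Pfrak)$, let $R$ be the completion of $\T$ at $\mfrak$, and put $\pfrak=\Pfrak R$. Thus $R/\pfrak=\Z_p$. A subscript $\mfrak$ denotes the $\mfrak$-component of a $\T\otimes\Z_p$-module.

A deformation of $\rhobar$ is of \emph{type $Q$} if its determinant is the cyclotomic character $\chi_{\mathrm{cyc}}$, its finite quotients are flat at $p$, it is unramified outside $S\cup Q$, and for each $\ell|N_E$ the group $I_\ell$ acts by upper triangular unipotent matrices in some basis. Let $\Ocal=\Z_p[\sqrt{-1}]\subseteq\overline{\Q}_p$ and let $D$ be the maximal $p$-quotient of $\prod_{q\in Q}(\Z/q\Z)^\times$.

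The next result is due to Wiles and Taylor--Wiles \cite{Wiles, TW}. In this form it is contained in Sections 2.7, 2.8, 3.3--3.5, 4.2 and 4.3 of \cite{DDT}, whose hypotheses on $\rhobar$ follow from semistability, (A1) and (A2).

\begin{theorem}\label{ThmTW} With the previous notation:
\begin{itemize}
\item[(a)] The $\mfrak$-component of the $p$-adic Tate module of $J$ is free of rank $2$ over $R$, and the resulting representation $\rho:G_\Q\to GL_2(R)$ is the universal deformation of type $Q$.
\item[(b)] For $q\in Q$ we have $(\rho\otimes\Ocal)|_{G_q}\simeq\xi_q\oplus\chi_{\mathrm{cyc}}\xi_q^{-1}$, where the reduction of $\xi_q$ sends $\mathrm{Frob}_q$ to $\sqrt{-1}$. The characters $\xi_q|_{I_q}$ make $R\otimes\Ocal$ a free $\Ocal[D]$-module, and its quotient by the augmentation ideal is the corresponding ring for $Q=\emptyset$.
\end{itemize}
\end{theorem}

For a cocycle $\kappa$ with values in $\Ad$, let $V_\kappa$ be $V\otimes\F_p[\epsilon]$, where $\epsilon^2=0$, with $\sigma$ acting by $(1+\epsilon\kappa(\sigma))\rhobar(\sigma)$. The classes $\kappa$ for which $V_\kappa$ has type $Q$ form the tangent space $H^1_Q(\Ad)$ of $R/pR$. This space contains every class in $H^1(G_{S\cup Q},\Ad)$ which is trivial at all places of $S$.

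\begin{lemma}[Structure of $R$]\label{LemmaR} We have $R\otimes\Ocal\simeq\Ocal[D]$. In particular $R$ is reduced and Gorenstein, $\pfrak/\pfrak^2\simeq D$ as abelian groups, and $\dim H^1_Q(\Ad)=\#Q$. For each minimal prime $\qfrak\ne\pfrak$ of $R$, the ring $R/\qfrak$ is a discrete valuation ring with residue field $\F_p$ and ramification index at least $2$.
\end{lemma}
\begin{proof} By (A1) and Theorem 2.1 of \cite{ARS}, $p$ does not divide the congruence number of $E$. So $R=\Z_p$ when $Q=\emptyset$, and Theorem \ref{ThmTW}(b) gives $R\otimes\Ocal\simeq\Ocal[D]$ in general. Here $\pfrak\otimes\Ocal$ is the augmentation ideal, and the second sentence follows.

The quotient of $\Ocal[D]$ by any other minimal prime is $\Ocal[\zeta]$, where $\zeta\ne 1$ is a root of unity of $p$-power order. If $\Ocal\ne\Z_p$, then the non-trivial automorphism of $\Ocal$ exchanges $\xi_q$ and $\chi_{\mathrm{cyc}}\xi_q^{-1}$. Hence it acts on $D$ by inversion, and it preserves each minimal prime of $\Ocal[D]$. In either case $(R/\qfrak)\otimes\Ocal\simeq\Ocal[\zeta]$. As $\Ocal$ is unramified over $\Z_p$, the ring $R/\qfrak$ is regular with ramification index at least $p-1$.
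\end{proof}

For a discrete $R$-module $Y$ put $W(Y)=R^2\otimes_RY$, with Galois action through $\rho$. This is an exact functor, and it has the following properties.
\begin{itemize}
\item[(W1)] $W:=J[p^\infty]_\mfrak$ is isomorphic to $W(R^\vee)$, because $R$ is Gorenstein. Hence $W[\afrak]\simeq W((R/\afrak)^\vee)$ for every ideal $\afrak$. In particular $W[\pfrak]\simeq E[p^\infty]$.
\item[(W2)] Every simple Galois subquotient of $W(Y)$ is isomorphic to $V$, so $H^0(\Q,W(Y))=0$. Therefore $Y\mapsto H^1(\Q,W(Y))$ is left exact, and $H^1(\Q,W(Y[\afrak]))=H^1(\Q,W(Y))[\afrak]$.
\item[(W3)] For $\ell|N_E$ we have $W(Y)^{I_\ell}\simeq Y$ functorially in $Y$, because $\rho|_{I_\ell}$ is upper triangular unipotent and $\rhobar$ is ramified at $\ell$.
\end{itemize}

\subsection{Degeneracy maps} We will change the level by means of a standard lemma.

\begin{lemma}\label{LemmaDeg} Let $L$ be a positive integer.
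\begin{itemize}
\item[(a)] If $L|L'$, the kernel of the pull-back $\Sha(J_0(L))\to\Sha(J_0(L'))$ is killed by $[\Gamma_0(L):\Gamma_0(L')]$.
\item[(b)] Let $\ell_1,\dots,\ell_t$ be distinct primes not dividing $L$. Let $X\subseteq\Sha(J_0(L))$ be a subgroup which is stable under each $T_{\ell_i}$ and on which each $(\ell_i+1)^2-T_{\ell_i}^2$ is injective. Then $X^{2^t}$ embeds in $\Sha(J_0(L\ell_1\cdots\ell_t))$.
\end{itemize}
\end{lemma}
\begin{proof} Pull-back followed by push-forward is multiplication by the degree, which gives (a). For a prime $\ell\nmid L$, the two degeneracy maps give morphisms $J_0(L)^2\to J_0(L\ell)\to J_0(L)^2$ with composite $\left(\begin{smallmatrix}\ell+1&T_\ell\\ T_\ell&\ell+1\end{smallmatrix}\right)$. They commute with $T_{\ell'}$ for $\ell'\nmid L\ell$, so (b) follows by induction on $t$.
\end{proof}

\section{Auxiliary primes and ranks}

The obstruction to lifting a Selmer class from $V$ to $V_\kappa$ is a triple Massey product, analogous to the height pairings of Mazur and Tate \cite{MT}. We prescribe it through Frobenius elements in a nilpotent extension of $\Q(V)$, in the spirit of R\'edei symbols and of the governing fields of Smith \cite{Smith}.

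By (A2), the image under $\rhobar$ of the Galois group of $\overline{\Q}/\Q^{\mathrm{ab}}$ is $SL(V)$. Fix $g\in G_\Q$, trivial on $\Q^{\mathrm{ab}}$, such that $u=\rhobar(g)$ has trace $0$. Then $u\in\Ad$ and $u^2=-1$. Replacing $g$ by its prime-to-$p$ part, we may assume that the closed subgroup $C$ generated by $g$ has order prime to $p$. Since $u-1$ is invertible, each class in $\Sel$ is represented by a unique cocycle $a$ with $a(g)=0$. We identify $\Sel$ with this space of cocycles.

For $x,y\in V$ define $x\cdot y\in\Ad^*$ by $(x\cdot y)(\phi)=e(\phi x,y)$. Cup products of cochains will be formed with this product, with the Weil pairing, and with the evaluation maps $\Ad\times V\to V$ and $\Ad\times\Ad^*\to\mu_p$. These are compatible, so that $(\kappa\cup a)\cup b=\kappa\cup(a\cup b)$.

\begin{lemma}\label{LemmaCochain} There are continuous cochains $c_{a,b}:G_S\to\Ad^*$, bilinear in $a,b\in\Sel$, such that $dc_{a,b}=a\cup b$ and $c_{a,b}(g)=0$.
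\end{lemma}
\begin{proof} Let $v\in S$ be a prime. The group $H^2(\Q_v,\Ad^*)$ is dual to $H^0(\Q_v,\Ad)$, and the pairing of $a\cup b$ with $\phi\in H^0(\Q_v,\Ad)$ is $\inv_v(\phi(a)\cup b)$. This vanishes by Lemma \ref{LemmaLocal}(a) and (c). So $a\cup b$ lies in the subgroup of $H^2(G_S,\Ad^*)$ of classes trivial at $S$. By Poitou--Tate duality, that subgroup is dual to the subgroup of $H^1(G_S,\Ad)$ of classes trivial at $S$, which is contained in $H^1_\emptyset(\Ad)=0$.

Thus $a\cup b=dc_{a,b}$ for some cochain $c_{a,b}$. As $a$ vanishes on $C$, the restriction of $c_{a,b}$ to $C$ is a cocycle, hence a coboundary. Subtracting the corresponding coboundary on $G_S$, we get $c_{a,b}(g)=0$. We make these choices for $a,b$ in a basis of $\Sel$ and extend bilinearly.
\end{proof}

Local invariants of classes killed by $p$ will be regarded as elements of $\F_p$.

\begin{lemma}[Choice of primes]\label{LemmaPrimes} Let $\beta$ be an alternating form on $\Sel$ and let $n$ be a positive multiple of $p$. There is a set of primes $\Pcal(\beta,n)$ of positive density, disjoint from $S$, such that each $q\in\Pcal(\beta,n)$ satisfies \eqref{EqnTW}, $q\equiv 1\bmod n$, and the following.
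\begin{itemize}
\item[(a)] For a suitable decomposition group $G_q$, all the cocycles $a\in\Sel$ vanish on $G_q$. In particular each $c_{a,b}|_{G_q}$ is an unramified cocycle.
\item[(b)] There is $\kappa_q\in H^1(G_{S\cup\{q\}},\Ad)$, ramified at $q$ and trivial at every place of $S$, such that $\inv_q(\kappa_q\cup c_{a,b})=\beta(a,b)$ for all $a,b\in\Sel$.
\end{itemize}
\end{lemma}
\begin{proof} Let $H=\ker\rhobar$, which acts trivially on $V$, $\mu_p$ and $\Ad^*$. We claim that the homomorphism
\begin{equation}\label{EqnSurj}
H\to\Hom(\Sel,V),\qquad \sigma\mapsto(a\mapsto a(\sigma))
\end{equation}
is surjective. Its image is a $G_\Q$-submodule and $V$ is absolutely irreducible, so otherwise some non-zero $a\in\Sel$ would vanish on $H$. This is impossible, since $H^1(GL(V),V)=0$ by the presence of the central element $-1$.

The relation $dc_{a,b}=a\cup b$ reads
\begin{equation}\label{Eqnc}
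c_{a,b}(\sigma\tau)=c_{a,b}(\sigma)+\sigma c_{a,b}(\tau)-a(\sigma)\cdot\sigma b(\tau).
\end{equation}
It shows that $c_{a,b}$ is additive on the commutator subgroup $[H,H]$, and that for $\sigma,\tau\in H$
$$
c_{a,b}(\sigma\tau\sigma^{-1}\tau^{-1})=c_{a,b}(\sigma\tau)-c_{a,b}(\tau\sigma)=a(\tau)\cdot b(\sigma)-a(\sigma)\cdot b(\tau).
$$
As $u$ is not scalar, there is $x\in V$ such that $\zeta=e(ux,x)$ generates $\mu_p$. Given linear forms $\lambda,\lambda'$ on $\Sel$, use \eqref{EqnSurj} to find $\sigma,\tau\in H$ with $a(\tau)=\lambda(a)x$ and $a(\sigma)=\lambda'(a)x$ for all $a$. The last display then equals $(\lambda(a)\lambda'(b)-\lambda'(a)\lambda(b))\,x\cdot x$. Multiplying such commutators, we obtain $\gamma\in[H,H]$ with
$$
c_{a,b}(\gamma)(u)=\beta(a,b)\zeta\qquad\text{for all }a,b\in\Sel.
$$

Represent each class of the finite group $H^1(G_S,\Ad^*)$ by a cocycle $\psi$ with $\psi(g)=0$. Take a finite Galois extension $F/\Q$ containing $\Q(V,\mu_n)$ such that all the functions $a$, $c_{a,b}$ and $\psi$ factor through $\mathrm{Gal}(F/\Q)$. Let $\Pcal(\beta,n)$ be the set of primes $q\notin S$, unramified in $F$, whose Frobenius class contains $g\gamma$. It has positive density by Chebotarev's theorem. For such a prime choose $G_q$ with $\mathrm{Frob}_q=g\gamma$ on $F$.

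Both $g$ and $\gamma$ are trivial on $\Q^{\mathrm{ab}}$, and $\rhobar(g\gamma)=u$. This gives $q\equiv 1\bmod n$ and \eqref{EqnTW}. The cocycles $a$ and $\psi$ vanish at $g$ and at $\gamma$, hence on $G_q$, which proves (a). By \eqref{Eqnc} we have $c_{a,b}(g\gamma)=gc_{a,b}(\gamma)$, and $g$ fixes $u$ and $\zeta$. Therefore
\begin{equation}\label{EqnFrob}
c_{a,b}(\mathrm{Frob}_q)(u)=\beta(a,b)\zeta.
\end{equation}

Global duality (cf. Theorem 2.3.4 in \cite{MR}) gives an exact sequence
$$
H^1(G_{S\cup\{q\}},\Ad)\to\bigoplus_{v\in S}H^1(\Q_v,\Ad)\oplus\frac{H^1(\Q_q,\Ad)}{H^1_{\mathrm{ur}}(\Q_q,\Ad)}\to H^1(G_S,\Ad^*)^\vee.
$$
The summand at $q$ maps to zero, because every $\psi$ vanishes on $G_q$. As a $G_q$-module, $\Ad$ is the sum of the trivial module $\F_pu$ and a plane on which $\mathrm{Frob}_q$ acts by $-1$. Since $q\equiv 1\bmod p$, we get $H^1(\Q_q,\Ad)=\Hom(G_q,\F_p)\,u$, and this group contains ramified classes. Hence there is $\kappa_q\in H^1(G_{S\cup\{q\}},\Ad)$, trivial at $S$, whose restriction to $G_q$ is $\chi u$ with $\chi$ ramified.

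Cup product with $\chi$ is an isomorphism $H^1_{\mathrm{ur}}(\Q_q,\mu_p)\to\F_p$. So \eqref{EqnFrob} shows that $\inv_q(\kappa_q\cup c_{a,b})$ is $\beta(a,b)$ times a non-zero constant independent of $a$ and $b$. Rescaling $\kappa_q$ proves (b).
\end{proof}

Now let $\beta_1,\beta_2$ be as in Lemma \ref{LemmaPencil}, and choose distinct primes $q_j\in\Pcal(\beta_j,n)$ for $j=1,2$. We use the notation of Section \ref{SecHecke} with $Q=\{q_1,q_2\}$.

\begin{lemma}[Selmer classes do not deform]\label{LemmaNoLift} Let $\kappa$ be a cocycle representing a non-zero class of $H^1_Q(\Ad)$. If $\tilde a\in H^1(G_{S\cup Q},V_\kappa)$ is finite at every prime of $S$, then $\epsilon\tilde a=0$.
\end{lemma}
\begin{proof} The classes $\kappa_{q_1},\kappa_{q_2}$ lie in $H^1_Q(\Ad)$, and they are independent because of their ramification. By Lemma \ref{LemmaR}, the class of $\kappa$ is $t_1\kappa_{q_1}+t_2\kappa_{q_2}$ for some non-zero $(t_1,t_2)\in\F_p^2$.

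Let $a\in H^1(\Q,V)$ be the reduction of $\tilde a$ modulo $\epsilon$. Multiplication by $\epsilon$ on $V_\kappa$ factors through $V$, so it suffices to prove that $a=0$. By Lemma \ref{LemmaLocal} and the vanishing of $H^1(\Q_{q_j},V)$, we have $a\in\Sel$. Represent $\tilde a$ by a cocycle $a+\epsilon a'$ with $a(g)=0$. The cocycle condition says that $da'=-\kappa\cup a$. For $b\in\Sel$ consider the $\mu_p$-valued $2$-cochain
$$
z=a'\cup b-\kappa\cup c_{a,b}.
$$
Then $dz=-\kappa\cup a\cup b+\kappa\cup a\cup b=0$. We compute the local invariants of $z$.

If $v\notin S\cup Q$, then $z|_{G_v}$ is inflated from $G_v/I_v$, so $\inv_v(z)=0$.

If $v\in S$ is a prime, then $\kappa|_{G_v}=d\phi$ for some $\phi\in\Ad$. The map $1+\epsilon\phi$ is a $G_v$-isomorphism from $V_\kappa$ to $V\oplus\epsilon V$ with the diagonal action. It sends $a+\epsilon a'$ to $a+\epsilon a''$, where $a''=a'+\phi\cup a$. Hence $a''$ is a cocycle on $G_v$ and its class is finite. On $G_v$ we have
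$$
z=a''\cup b-\phi\cup dc_{a,b}-d\phi\cup c_{a,b}=a''\cup b-d(\phi\cup c_{a,b}),
$$
so $\inv_v(z)=0$ by Lemma \ref{LemmaLocal}(c).

If $v=q_j$, then $b$ vanishes on $G_v$ and $z|_{G_v}=-\kappa\cup c_{a,b}$. The class $\kappa_{q_i}$ with $i\ne j$ is unramified at $v$, so it pairs trivially with the unramified class $c_{a,b}|_{G_v}$. Thus $\inv_v(z)=-t_j\beta_j(a,b)$.

The local invariants add up to zero, so $(t_1\beta_1+t_2\beta_2)(a,b)=0$ for all $b\in\Sel$. By Lemma \ref{LemmaPencil} we conclude that $a=0$.
\end{proof}

\begin{proposition}[No new points]\label{PropRank} The module $M=(J(\Q)\otimes\Z_p)_\mfrak$ is killed by $\pfrak$.
\end{proposition}
\begin{proof} By (W2), $M$ is torsion free over $\Z_p$. Suppose that $\pfrak M\ne 0$. Since $R\otimes\Q_p$ is a product of fields, $M[\qfrak]\ne 0$ for some minimal prime $\qfrak\ne\pfrak$. The submodule $M[\qfrak]$ is saturated in $M$, so the Kummer map gives injections
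$$
M[\qfrak]/pM[\qfrak]\to M/pM\to H^1(\Q,W[p]).
$$
By Lemma \ref{LemmaR}, $M[\qfrak]$ is free over the discrete valuation ring $R/\qfrak$, in which $p$ is divisible by the square of a uniformizer. Hence $M[\qfrak]/pM[\qfrak]$ has an element whose annihilator $\afrak$ satisfies $R/\afrak\simeq\F_p[\epsilon]$. By (W2) its Kummer class comes from a class $\tilde a\in H^1(\Q,W[\afrak])$ with $\epsilon\tilde a\ne 0$. By (W1) and Theorem \ref{ThmTW}(a) we have $W[\afrak]\simeq V_\kappa$, where $\kappa$ is the non-zero tangent vector given by the surjection $R\to\F_p[\epsilon]$.

At $p$ the class $\tilde a$ is finite by Lemma \ref{LemmaLocal}(a) and (b), since $p\nmid N$. Let $\ell\notin Q\cup\{p\}$ be a prime. The image of $\tilde a$ in $H^1(\Q_\ell,W)$ is zero, because $J(\Q_\ell)\otimes\Q_p/\Z_p=0$. Moreover $W^{I_\ell}\to(W/W[\afrak])^{I_\ell}$ is surjective: this is clear if $\ell\nmid N_E$, and it follows from (W3) if $\ell|N_E$. So $H^1(I_\ell,W[\afrak])\to H^1(I_\ell,W)$ is injective and $\tilde a$ is unramified at $\ell$. This contradicts Lemma \ref{LemmaNoLift}.
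\end{proof}

\section{Consequences for Tate--Shafarevich groups}

We keep $Q=\{q_1,q_2\}$ as above and assume that $p^k|n$, so that $D$ contains $(\Z/p^k\Z)^2$. Let $r\ge 4$ be the corank of the $p^\infty$-Selmer group of $E$.

Let $E'$ be the identity component of $J[\Pfrak]$ and put $B=J/E'$. The ring $\T$ acts on both. By (W1) we have $E'[p^\infty]=W[\pfrak]\simeq E[p^\infty]$, so $E'$ is an elliptic curve isogenous to $E$. Furthermore
\begin{equation}\label{EqnB}
W_B:=B[p^\infty]_\mfrak\simeq W(\pfrak^\vee),\qquad W_B[\pfrak]\simeq W((\pfrak/\pfrak^2)^\vee)\supseteq E[p^k]^2,
\end{equation}
where the inclusion holds because $\pfrak/\pfrak^2\simeq D$ and $\rho\bmod\pfrak$ is the Tate module of $E$. The next lemma is a visibility argument of the kind used in \cite{CM, AS}.

\begin{lemma}\label{LemmaShaB} The group $\Sha(B)[p^\infty]_\mfrak$ has a subgroup $Z\simeq(\Z/p^k\Z)^{2r}$.
\end{lemma}
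\begin{proof} The group $B[p^\infty][\Pfrak]=W_B[\pfrak]$ is finite. Hence $B[\Pfrak]$ is finite, and no non-zero element of $B(\Q)\otimes\Q_p$ is killed by $\Pfrak$. On the other hand $M\otimes\Q_p$ surjects onto $(B(\Q)\otimes\Q_p)_\mfrak$, so the latter is zero by Proposition \ref{PropRank}. By the Kummer sequence and (W2), both maps in
$$
H^1(\Q,E[p^k])^2\to H^1(\Q,W_B)\to H^1(\Q,B)[p^\infty]_\mfrak
$$
are injective. The $p^k$-Selmer group of $E$ contains $(\Z/p^k\Z)^r$, so it remains to show that a pair $s$ of Selmer classes maps to zero in $H^1(\Q_v,B)$ for every prime $v$.

If $v\in Q$, then $\#E(\F_v)\equiv 2\bmod p$ by \eqref{EqnTW}. So $E(\Q_v)$ is $p$-divisible and $s$ is trivial at $v$.

If $v\notin Q\cup\{p\}$, then $s$ is unramified at $v$ by Lemma \ref{LemmaLocal}(c). The group $W_B^{I_v}$ is divisible; for $v|N_E$ this follows from (W3), as $\pfrak^\vee$ is divisible. The endomorphism $\mathrm{Frob}_v-1$ of $W_B^{I_v}$ has finite kernel, because $B(\Q_v)$ has finite torsion. Hence it is surjective and $H^1_{\mathrm{ur}}(\Q_v,W_B)=0$.

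If $v=p$, let $\mathcal{E}$ and $\mathcal{B}$ be the abelian schemes over $\Z_p$ extending $E$ and $B$. By \cite{Raynaud} the inclusion in \eqref{EqnB} extends to a morphism $\mathcal{E}[p^k]^2\to\mathcal{B}$. Since $s$ comes from $H^1_{\mathrm{fppf}}(\Z_p,\mathcal{E}[p^k]^2)$, its image comes from $H^1_{\mathrm{fppf}}(\Z_p,\mathcal{B})=0$.
\end{proof}

\begin{proposition}\label{PropSha} The group $\Sha(J)[p^\infty]_\mfrak$ has an element of order $p^k$.
\end{proposition}
\begin{proof} We first check that $H^2(\Q,E')[p^\infty]=H^2(\Q,E[p^\infty])$ is zero. Each group $H^2(\Q_v,E[p^\infty])$ vanishes by local duality, and a class in $H^2(\Q,E[p^j])$ is trivial at almost all places. So after increasing $j$ it becomes trivial everywhere locally. The group of such classes is dual to the group of everywhere locally trivial classes in $H^1(\Q,E[p^j])$. By Chebotarev's theorem the latter is contained in $H^1(\mathrm{Gal}(\Q(E[p^j])/\Q),E[p^j])$, which is zero because this Galois group contains $-1$. It follows that $H^1(\Q,J)[p^\infty]\to H^1(\Q,B)[p^\infty]$ is surjective.

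Next, let $K$ be the cokernel of
$$
H^1(\Q,E')[p^\infty]\to\bigoplus_vH^1(\Q_v,E')[p^\infty].
$$
By the Cassels--Poitou--Tate sequence (Lemma I.6.15 in \cite{Milne}), $K$ embeds in the dual of the inverse limit of the $p^j$-Selmer groups of $E'$. This inverse limit is $\Z_p^r$, so $K\subseteq(\Q_p/\Z_p)^r$.

Let $Z$ be as in Lemma \ref{LemmaShaB}. Let $Y$ be the group of pairs $(x,(y_v))$, where $x\in H^1(\Q,J)[p^\infty]$ maps into $Z$ and $(y_v)\in\bigoplus_vH^1(\Q_v,E')[p^\infty]$ maps to the family of localizations of $x$. The natural map $\pi:Y\to Z$ is surjective, by the first paragraph and the inclusion $Z\subseteq\Sha(B)$. Let $Y_0$ be the kernel of the map $Y\to K$ given by the class of $(y_v)$. If $(x,(y_v))\in Y_0$, then $x$ differs from an element of $\Sha(J)[p^\infty]$ by a class coming from $E'$. Thus $\pi(Y_0)$ lies in the image of $\Sha(J)[p^\infty]$.

The finite group $Z/\pi(Y_0)$ is a subquotient of $K$, so it is generated by $r$ elements. Since $Z/pZ$ has dimension $2r>r$, the group $\pi(Y_0)$ contains an element outside $pZ$, which has order $p^k$. Lift it to $\Sha(J)[p^\infty]$ and take the $\mfrak$-component. The order of this component is divisible by $p^k$.
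\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCyclic}] Take $E$ from Lemma \ref{LemmaExist}, put $\Pcal_j=\Pcal(\beta_j,p^k)$, and apply Proposition \ref{PropSha}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain} and Corollary \ref{CoroCount}] Let $n$ be the order of $G$, and choose $t$ such that $G$ embeds in $(\Z/n\Z)^{2^t}$. Put $L=234446\cdot 4092701$. For each prime $p|n$, let $(E_p,p)$ be the admissible pair of Lemma \ref{LemmaExist}, let $N_p$ be the conductor of $E_p$, and put
$$
j_p=v_p([\Gamma_0(N_p):\Gamma_0(L)]),\qquad k_p=j_p+v_p(n).
$$
For this pair choose primes $q_1,\ell_1,\dots,\ell_t\in\Pcal(\beta_1,np^{k_p})$ and $q_2\in\Pcal(\beta_2,np^{k_p})$, and put $L_p=q_1^2q_2^2\ell_1\cdots\ell_t$. We arrange that all these primes, for all $p|n$, are distinct and prime to $L$.

By \eqref{EqnTW} we have $(\ell_i+1)^2-T_{\ell_i}^2\equiv 4\bmod\mfrak$, so this operator is invertible on $\Sha(J_0(N_pq_1^2q_2^2))[p^\infty]_\mfrak$. Proposition \ref{PropSha} and Lemma \ref{LemmaDeg}(b) show that $\Sha(J_0(N_pL_p))$ contains $(\Z/p^{k_p}\Z)^{2^t}$.

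Let $N=L\prod_{p|n}L_p$. The index $[\Gamma_0(N_pL_p):\Gamma_0(N)]$ is the product of $[\Gamma_0(N_p):\Gamma_0(L)]$ and of factors $\ell+1$ and $q(q+1)$ with $\ell\equiv q\equiv 1\bmod n$. Hence its $p$-adic valuation is $j_p$. By Lemma \ref{LemmaDeg}(a), the image of $(\Z/p^{k_p}\Z)^{2^t}$ in $\Sha(J_0(N))$ has $(\Z/p^{v_p(n)}\Z)^{2^t}$ as a quotient, and therefore also as a subgroup. This holds for every $p|n$, so $G$ embeds in $\Sha(J_0(N))$.

Finally, Lemma \ref{LemmaDeg}(a) shows that $G$ embeds in $\Sha(J_0(Nd))$ whenever $d$ is a squarefree product of primes $\ell\nmid N$ with $\gcd(\ell+1,n)=1$. Up to finitely many exceptions, these primes form a union of arithmetic progressions of density $\delta>0$. By a classical estimate of Landau, the number of such $d\le x/N$ is $\gg_G x/(\log x)^{1-\delta}$ for large $x$.
\end{proof}

\end{document}
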